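\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.5cm,height=23cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathfrak n}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title[Fock spaces, Bethe equations and refined Severi degrees]{Fock spaces, Bethe equations and refined Severi degrees of all toric surfaces}
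\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block and G\"ottsche wrote the refined Severi degrees of an $h$-transverse lattice polygon as matrix elements of an operator on a Fock space. We remove the hypothesis on the polygon, allow arbitrary contact orders along all toric divisors, and then evaluate the matrix elements. For polygons of height $h$, the refined count of curves through $n$ points is given by a finite sum $\sum_w\Lambda_L(w)\Lambda_R(w)\lambda(w)^n/J(w)$ over the solutions of $h$ equations of Bethe type. The left and right sides of the polygon enter through explicit rational functions $\Lambda_L,\Lambda_R$, and the genus enters only through the exponent $n$. The solutions are counted by colored partitions. As a consequence, the rationality theorem of Cooper and Pandharipande extends to the refined Severi degrees of all toric surfaces.
\end{abstract}
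\maketitle

\section{Introduction}

Let $\Delta$ be a convex lattice polygon with $\#\Delta$ lattice points. The \emph{Severi degree} $N^{\Delta,\delta}$ counts the possibly reducible curves with Newton polygon $\Delta$ and cogenus $\delta$ through $\#\Delta-1-\delta$ general points. Mikhalkin \cite{Mi} computed it by tropical curves. The \emph{refined Severi degree} $N^{\Delta,\delta}(y)$ of \cite{GS,BG2} is a Laurent polynomial. Its value at $y=1$ is $N^{\Delta,\delta}$, and its value at $y=-1$ is a tropical Welschinger invariant.

Cooper and Pandharipande \cite{CP} obtained the Severi degrees of $\mathbb P^1\times\mathbb P^1$ from the powers of one operator on a Fock space. The main theorem of Block and G\"ottsche \cite{BG} does the same for $N^{\Delta,\delta}(y)$ when $\Delta$ is \emph{$h$-transverse}, that is, when all primitive normal vectors of $\Delta$ have first coordinate $0$ or $\pm1$. Later work treats Hirzebruch surfaces by degeneration \cite{Co}, descendants \cite{CJMR}, Hodge integrals \cite{Bo2} and tangency conditions on two sides \cite{HR}. It keeps the restriction to $h$-transverse polygons, which comes from floor diagrams.

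We prove a Fock space formula for every polygon, and we solve it. Here is the result without tangency conditions. Let $h$ be the height of $\Delta$, and let $d^t,d^b\ge0$ be the lengths of its horizontal top and bottom edges. The left and right sides of $\Delta$ determine monomials $P_L,P_R$ and rational functions $\Lambda_L,\Lambda_R$ in $h$ variables, defined in \S\ref{background}. The operator $H$, given in \eqref{H}, does not depend on $\Delta$. We write $[k]=(y^{k/2}-y^{-k/2})/(y^{1/2}-y^{-1/2})$ and
\begin{equation}\label{f}
f(x)=\sum_{k>0}[k]^2x^k=\frac{x(1+x)}{(1-x)(1-yx)(1-x/y)}.
\end{equation}

\begin{theorem}\label{intro}
Let $\Delta$ be any convex lattice polygon and $n=\#\Delta-1-\delta\ge0$.
\begin{enumerate}
\item We have
$N^{\Delta,\delta}(y)=\big\langle v_{(1^{d^t}),\emptyset}\big|\Coeff_{P_L\otimes P_R}[H^n]\big|v_{(1^{d^b}),\emptyset}\big\rangle$.
\item Let $y>0$, $y\ne1$, let $D$ be large, and let $(t,s)\in\C^{2D}$ be general. The equations
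\begin{equation}\label{bethe}
E_i:=\sum_{k=1}^D[k]\big(t_kz_i^k-s_kz_i^{-k}\big)+\sum_{i'\ne i}f(z_i/z_{i'})=0,\qquad i=1,\dots,h,
\end{equation}
have finitely many solutions $w$, which we take up to permutation. Put
\begin{equation}\label{lambda}
\lambda=\sum_{k=1}^Dt_k\Big(s_k+[k]\sum_iz_i^k\Big),\qquad J=\det\Big(\frac{\partial E_i}{\partial\log z_{i'}}\Big).
\end{equation}
Then $\sum_w\Lambda_L(w)\Lambda_R(w)\lambda(w)^n/J(w)$ is a polynomial in $(t,s)$, and its coefficient of $t_1^{d^t}s_1^{d^b}$ is $N^{\Delta,\delta}(y)$.
\end{enumerate}
\end{theorem}

For plane curves of degree $d$ one has $h=d$ and $\Lambda_L\Lambda_R=z_1\cdots z_d$, and $D=2$ suffices. The other coefficients of the polynomial in (2) are relative refined Severi degrees.

Part (1) comes from Mikhalkin's lattice path algorithm \cite{Mi}, which we read as the reordering of words in the enveloping algebra of the quantum torus Lie algebra. This Lie algebra already appears in tropical enumeration in \cite{FS,LP,DP}. Part (2) has the shape of a Vafa--Intriligator formula and takes most of the work. We write the matrix elements as values of a bilinear form on a space of rational functions. The terms of $H$ that are absent from \cite{BG} are exactly what makes this form vanish on the relations coming from \eqref{bethe}. A dimension count shows that the quotient by these relations is the space of functions on the solutions.

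Several ideas are borrowed. Describing the dual of an enveloping algebra by rational functions goes back to \cite{SF}. Our $\Lambda_R$ are analogues of Negu\c t's shuffle elements \cite{Ne}, and we derive them with Reineke's inversion formula \cite{Re}. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} obtained the Bethe equations of quantum toroidal $\mathfrak{gl}_1$ from a quotient of a shuffle algebra, and our quotient is modelled on theirs.

Section~\ref{background} fixes notation. Section~\ref{main} states the main theorems and deduces a corollary. Sections~\ref{paths} and~\ref{constant} prove the Fock space formula and a constant term formula. Section~\ref{residues} constructs the bilinear form, and Section~\ref{roots} counts the solutions of \eqref{bethe} and completes the proof.

\section{Background}\label{background}

Put $q=y^{1/2}$ and $\eta=q-q^{-1}$. We work over $\Q(q)$ when $y$ is an indeterminate, and over $\C$, with $q>0$, when $y$ is a positive number.

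\subsection{The Heisenberg algebra and the Fock space}
We follow the conventions of \cite{BG}. The generators $a_k,b_k$, $k\in\Z\setminus\{0\}$, satisfy
\[
[a_k,a_l]=[b_k,b_l]=0,\qquad[a_k,b_l]=[k]\delta_{k,-l}.
\]
The Fock space $F$ is freely generated by the $a_{-k},b_{-k}$, $k>0$, from a vector $v_\emptyset$ killed by the $a_k,b_k$, $k>0$. It is graded by giving $a_{-k},b_{-k}$ degree $k$. For a partition $\mu=(1^{\mu_1},2^{\mu_2},\dots)$ set
\[
\|\mu\|=\sum k\mu_k,\quad\mu!=\prod\mu_k!,\quad I_y^\mu=\prod[k]^{\mu_k},\quad a_{\pm\mu}=\frac1{\mu!}\prod a_{\pm k}^{\mu_k},
\]
and define $b_{\pm\mu}$ likewise. The vectors $v_{\mu,\nu}=a_{-\mu}b_{-\nu}v_\emptyset$ are a basis of $F$. We use the bilinear form with $\langle v_\emptyset|v_\emptyset\rangle=1$ for which $a_k,b_k$ are adjoint to $a_{-k},b_{-k}$.

\subsection{Refined Severi degrees}
The \emph{height} of a finite multiset in $\Z_{>0}\times\Z$ is the sum of its first coordinates. Fix two such multisets $L,R$ of the same height $h\ge1$, and partitions $\alpha^t,\beta^t,\alpha^b,\beta^b$. We consider possibly disconnected simple plane tropical curves with the following ends, written as weight times primitive direction:
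\begin{itemize}
\item a free end $(j,l)$ for each $(j,l)\in R$, and a free end $(-j,l)$ for each $(j,l)\in L$;
\item $\alpha^t_k$ fixed and $\beta^t_k$ free ends $(0,k)$;
\item $\alpha^b_k$ fixed and $\beta^b_k$ free ends $(0,-k)$.
\end{itemize}
Each fixed end lies on its own prescribed vertical line. Free ends are unlabelled. The multiplicity of a curve is the product over its vertices of $[\,|\det(u,v)|\,]$, where $u,v$ are two of the edge vectors at the vertex.

\begin{definition}
Let $N_n$ be the sum of the multiplicities of those curves through $n$ generic points whose Euler characteristic is the number of free ends minus $n$. For fixed $L,R,\alpha^t,\alpha^b$ put
\[
Z_n=\sum_{\beta^t,\beta^b}N_n\prod_{k>0}t_k^{\beta^t_k}s_k^{\beta^b_k}.
\]
\end{definition}

If the ends are the primitive outer normals of $\Delta$, all free and repeated according to the lattice lengths of the edges, then $N_{\#\Delta-1-\delta}=N^{\Delta,\delta}(y)$. This defines $L$ and $R$ in Theorem~\ref{intro}. The relative degrees $N^{\Delta,\delta}(\alpha^b,\beta^b)(y)$ of \cite{BG} are numbers $N_n/I_y^{\alpha^b}$. We use two known facts.

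\smallskip
(T1) The number $N_n$ does not depend on the generic points and lines. See \cite[Theorem~1]{IM}, and \cite[Theorem~7.3]{BG2} and \cite{Bo1} for fixed ends.

(T2) The points and lines are generic if their coordinates are linearly independent over $\Q$. In that case, removing the marked points cuts each curve into trees with exactly one free end each. The edge vectors lie in a finite set depending only on the ends. See \cite[\S\S3--4]{Mi} and \cite[Remark~4.10]{GM}. (The non-generic configurations lie in rational linear images of cones of too small dimension.)

\subsection{The quantum torus Lie algebra}
The quantum torus has basis $T^u$, $u\in\Z^2$, with $T^uT^v=q^{\det(u,v)}T^{u+v}$. The elements $P_u=T^u/\eta$ span a Lie algebra with
\begin{equation}\label{lie}
[P_u,P_v]=[\det(u,v)]\,P_{u+v}.
\end{equation}
Let $\n$ be spanned by the $P_{(j,l)}$ with $j>0$. Adjoining the $P_{(0,k)}$, $k>0$, gives a Lie algebra $\n^\uparrow$. Adjoining instead the $P_{(0,-k)}$ gives $\n^\downarrow$. These extra vectors have slope $+\infty$ and $-\infty$ respectively. Products of the $P_u$ are always taken in the enveloping algebra.

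By the Poincar\'e--Birkhoff--Witt theorem, the products in order of weakly decreasing slope form a basis of each of the three enveloping algebras. We write $P_R\in U(\n)$ for the ordered product over $R$, and $\Coeff$ refers to these bases.

\begin{remark}\label{finite}
A word is reordered by replacing $P_uP_v$, where $u$ has smaller slope than $v$, with $P_vP_u+[\det(u,v)]P_{u+v}$. In neither term does the largest partial sum of the second coordinates decrease. So these partial sums are bounded above on the words that contribute to a given basis element.
\end{remark}

\subsection{Strings and boundary functions}
Let $\T$ be the torus with coordinates $z_1,\dots,z_h$. A \emph{wall joining $i$ and $i'$} is a hypersurface $z_i=y^az_{i'}$ with $i\neq i'$ and $a\in\{0,\pm1\}$.

A \emph{string system} $\pi$ is a partition of $\{1,\dots,h\}$ into $|\pi|$ linearly ordered blocks, called \emph{strings}. A \emph{link} $i\to i'$ is a pair of consecutive elements of a string. Put
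\[
\omega_\pi=\prod_{i\to i'}\frac1{1-yz_{i'}/z_i},\qquad\T_\pi=\{z_i=yz_{i'}\text{ for all links }i\to i'\}.
\]
On $\T_\pi$ the variables of a string $S$ of length $j$ are $q^{j-1}X_S,q^{j-3}X_S,\dots,q^{1-j}X_S$. The \emph{centers} $X_S$ are coordinates on $\T_\pi$, and
\begin{equation}\label{power}
[k]\sum_{i\in S}z_i^{\pm k}=[jk]X_S^{\pm k}.
\end{equation}
The only walls containing $\T_\pi$ are those of its links. Hence, if the only poles of a rational function $A$ are simple poles along walls, we can define
\[
A_\pi=(A/\omega_\pi)|_{\T_\pi}.
\]
Let $\cC$ be the span of all $\phi\,\omega_\pi$ with $\phi$ a Laurent polynomial. Let $\cS=\Sym\cC$ be its subspace of symmetric functions, where $\Sym$ is the sum over all permutations of the variables.

For symmetric functions $A,A'$ of $j$ and $j'$ variables, put $A*A'=\sum_IA(z_I)A'(z_{I^c})$, summed over the $j$-element subsets of $\{1,\dots,j+j'\}$. This product is commutative and associative.

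\begin{definition}
For $j>0$ put
\begin{equation}\label{C}
C_{(j,l)}=\eta^{-j}\Sym\frac{\prod_{a=1}^j(q^{2a-1-j}z_a)^{\lfloor al/j\rfloor-\lfloor(a-1)l/j\rfloor}}{\prod_{a=1}^{j-1}(1-yz_{a+1}/z_a)}.
\end{equation}
For primitive $v$ define $\Lambda_{kv}$ by $\sum_{k>0}\Lambda_{kv}=\eta\log(1+\sum_{k>0}C_{kv})$, taking the logarithm for $*$ and comparing terms with equally many variables. In particular $\Lambda_v=\eta C_v$. Finally $\Lambda_R\in\cS$ is the $*$-product of the $\Lambda_u$, $u\in R$, divided by the product $R!$ of the factorials of the multiplicities in $R$.
\end{definition}

For instance $\Lambda_{(1,l)}=z_1^l$ and $\Lambda_{(2,1)}=(z_1+z_2)/(z_1/z_2+z_2/z_1-y-1/y)$.

\section{Main theorems}\label{main}

We define an operator on $F$ with coefficients in $U(\n)\otimes U(\n)$:
\begin{equation}\label{H}
H=\sum_{k>0}b_{-k}b_k+\sum_{j>0}\sum_{\mu,\nu}\prod_k\Big(\frac{[jk]}{[k]}\Big)^{\mu_k+\nu_k}a_{-\mu}a_\nu\sum_{l+r=\|\nu\|-\|\mu\|}P_{(j,l)}\otimes P_{(j,r)}.
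\end{equation}

\begin{theorem}\label{fock}
For all $L,R,\alpha^t,\beta^t,\alpha^b,\beta^b$ and all $n\ge0$,
\[
N_n=\frac{\alpha^t!\,\alpha^b!}{I_y^{\beta^t}I_y^{\beta^b}}\Big\langle v_{\beta^t,\alpha^t}\Big|\Coeff_{P_L\otimes P_R}[H^n]\Big|v_{\beta^b,\alpha^b}\Big\rangle.
\]
\end{theorem}

The right side is a finite sum. Indeed, the partial sums of the $l$'s and of the $r$'s are bounded above by Remark~\ref{finite}, and their sum is bounded below because $F$ has no negative degrees.

In the $h$-transverse case all elements of $L$ and $R$ have $j=1$. The coefficient can then be computed modulo the ideal generated by the $P_{(j,l)}$ with $j\ge2$, where the $P_{(1,l)}$ commute. It becomes a sum over the orderings of $L$ and $R$, and we recover the main theorem of \cite{BG}.

The next two theorems evaluate the matrix elements. For $I\subset\{1,\dots,h\}$ put
\begin{align*}
\lambda_I&=\sum_{k>0}\Big(t_k+[k]\sum_{i\in I}z_i^{-k}\Big)\Big(s_k+[k]\sum_{i\notin I}z_i^k\Big),\\
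\Phi&=\prod_{k>0}\Big(s_k+[k]\sum_iz_i^k\Big)^{\alpha^t_k}\Big(t_k+[k]\sum_iz_i^{-k}\Big)^{\alpha^b_k}.
\end{align*}
Suppose the strings of $\pi$ are numbered $S_1,\dots,S_m$, with centers $X_1,\dots,X_m$. We then write $\lambda_a=\lambda_{S_1\cup\dots\cup S_a}$ and
\[
\Theta_n=\sum_{n_0+\dots+n_m=n-m}\lambda_0^{n_0}\cdots\lambda_m^{n_m}\qquad(n_a\ge0).
\]
We let $\CT$ denote the constant term of the expansion on $\T_\pi$ in the region $|X_1|\gg\dots\gg|X_m|$.

\begin{theorem}\label{ct}
For all $n\ge0$,
\[
Z_n=\sum_{m=1}^h\ \sum_{j_1+\dots+j_m=h}\eta^{2(h-m)}\CT\big[\Phi\,(\Lambda_L)_\pi(\Lambda_R)_\pi\,\Theta_n\big],
\]
where $\pi$ is any system with strings $S_1,\dots,S_m$ of lengths $j_1,\dots,j_m>0$.
\end{theorem}

A \emph{Bethe root} is a solution of \eqref{bethe} in $\T$ that lies on no wall, taken up to permutation. Define $p_{2D}(h)$ by $\sum_hp_{2D}(h)x^h=\prod_{j>0}(1-x^j)^{-2D}$, and put
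\[
D_0=\max\Big\{\min(j,j')\,\Big|\frac lj+\frac{l'}{j'}\Big|\ :\ (j,l)\in L,\ (j',l')\in R\Big\}.
\]

\begin{theorem}\label{spectral}
Let $y>0$, $y\ne1$, and $D\ge2$. Set $t_k=s_k=0$ for $k>D$. For $(t,s)$ in a dense Zariski open subset of $\C^{2D}$, depending only on $y,h,D$, the following hold.
\begin{enumerate}
\item There are exactly $p_{2D}(h)$ Bethe roots $w$, and $J(w)\ne0$ for each of them.
\item If $D>D_0+\|\alpha^t\|+\|\alpha^b\|$, then for all $n\ge0$
\[
Z_n=\sum_w\frac{\Phi(w)\Lambda_L(w)\Lambda_R(w)}{J(w)}\,\lambda(w)^n.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{intro} is a special case of Theorems~\ref{fock} and~\ref{spectral}. For $\mathbb P^1\times\mathbb P^1$ and $y=1$, the following consequence is due to Cooper and Pandharipande \cite[Proposition~3]{CP}.

\begin{corollary}
Let $\Delta$ be any convex lattice polygon, and let $\Delta_c$ be its Minkowski sum with a horizontal segment of length $c$. Then
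\[
\sum_{c\ge0}\sum_\delta N^{\Delta_c,\delta}(y)\,u^cx^{\#\Delta_c-1-\delta}\in\Q(y^{1/2},u,x).
\]
The specializations at $y=1$ and $y=-1$ are rational too.
\end{corollary}

\begin{proof}
Take $\alpha^t=\alpha^b=\emptyset$ and $D>\max(D_0,1)$. The minors of size $p_{2D}(h)+1$ of the Hankel matrix $(Z_{a+b})_{a,b\ge0}$ are polynomials in $t,s,q^{\pm1}$. By Theorem~\ref{spectral} they vanish on a Zariski dense set, hence identically. By Kronecker's criterion, $\sum_nZ_nx^n$ is rational under every specialization. Set $t_1=u$, $s_1=1$ and $t_k=s_k=0$ for $k>1$. We obtain $u^{d^t}$ times the series in question, plus a polynomial coming from finitely many negative $c$.
\end{proof}

\begin{example}
For $h=2$, Theorem~\ref{spectral} holds also with $D=1$ (Remark~\ref{Done}). Put $t_1=s_1=\theta$. The five Bethe roots are $\{1,-1\}$ and the pairs $\{z,1/z\}$ for which $u=z+1/z$ is a zero of
\[
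G(u)=\theta(u^2-4)(u^2-[2]^2)-u.
\]
The parallelogram $\Delta$ spanned by $(1,0)$ and $(1,2)$ is not $h$-transverse. It has $L=\{(2,1)\}$ and $R=\{(2,-1)\}$, and we find
\[
Z_n=\sum_{G(u)=0}\frac{u\,(\theta^2+\theta u)^n}{\theta\,(u^2-[2]^2)\,G'(u)}.
\]
Thus $Z_3=[2]^2\theta^2+3\theta^4$ and $Z_4=\theta^2+4[2]^2\theta^4+4\theta^6$. The coefficients of $\theta^2$ are $N^{\Delta,1}(y)=y+2+y^{-1}$ and $N^{\Delta,0}(y)=1$.
\end{example}

\begin{remark}
The strict inequality in Theorem~\ref{spectral}(2) is needed. For $L=\{(1,0)\}$, $R=\{(1,D)\}$, no fixed ends and $n=0$, the two sides are $0$ and $1/([D]t_D)$. We do not prove Theorem~\ref{spectral} for $D=1$ and general $h$, nor at $y=\pm1$. The values of $N_n$ at $y=\pm1$ are obtained by specializing the Laurent polynomial. Contact orders are arbitrary on all sides, but we prescribe contact points only at the top and the bottom.
\end{remark}

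\section{Lattice paths}\label{paths}

The following is a version of Mikhalkin's algorithm \cite[\S7.2]{Mi}. Put
\[
\Omega=\sum_{k>0}P_{(0,k)}\otimes P_{(0,-k)}+\sum_{j>0}\sum_{l\in\Z}P_{(j,-l)}\otimes P_{(j,l)},
\]
a formal sum in $U(\n^\uparrow)\otimes U(\n^\downarrow)$.

\begin{proposition}\label{pbw}
The number $N_n$ is the coefficient of $\prod_kP_{(0,k)}^{\beta^t_k}P_L\otimes P_R\prod_kP_{(0,-k)}^{\beta^b_k}$ in
\begin{equation}\label{word}
\Big(1\otimes\prod_kP_{(0,-k)}^{\alpha^t_k}\Big)\,\Omega^n\,\Big(\prod_kP_{(0,k)}^{\alpha^b_k}\otimes1\Big).
\end{equation}
\end{proposition}

\begin{proof}
Remark~\ref{finite}, applied to both factors, shows that finitely many words contribute. Let $\ell=\R\cdot(\epsilon,1)$ with $\epsilon>0$ irrational. We take $\epsilon$ so small that every nonvertical vector occurring in these words, or as an edge vector, points to the right of $\ell$ exactly when its first coordinate is positive. The vectors $(0,-k)$ point to the right of $\ell$.

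Choose points on $\ell$ whose heights are linearly independent over $\Q(\epsilon)$. From top to bottom, use them as the intersections of $\ell$ with the prescribed top lines, as the $n$ marked points, and as the intersections with the prescribed bottom lines. This configuration is generic by (T2), and it computes $N_n$ by (T1).

Given a curve, orient each tree of (T2) towards its free end. At each vertex two edges merge into one. We claim that every fixed end reaches $\ell$ without meeting a vertex, and that everything else moves away from $\ell$. We use induction along the trees. Two edges that move away from $\ell$ and meet lie on the same side, so their sum also moves away from $\ell$. Such edges on the right have first coordinate $\ge0$ and descend from marked points or top fixed ends. They therefore stay strictly to the right of the bottom lines. A bottom fixed end lies on the right of $\ell$ until it reaches $\ell$, so it meets nothing before then. The top fixed ends are symmetric, and the claim follows.

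A curve thus consists of the edge vectors at the marked points, that is, a term of $\Omega^n$, together with a forest on each side of $\ell$. On the right, the forest grows from rays leaving $\ell$. Their directions, read from top to bottom, form the second factor of the corresponding term of \eqref{word}. Two rays that meet either cross or merge. Conversely, all such choices that lead to the required ends give curves counted by $N_n$. No three rays meet and no two overlap. Indeed, the moment $\det(x,u)$ of a ray through $x$ with vector $u$ is additive under merging, so such a coincidence would be a nontrivial rational relation among the coordinates of the chosen points.

Now sweep a line parallel to $\ell$ to the right, and record the word formed by the rays it meets. Neighbours $u$ above $v$ approach each other exactly when $\det(u,v)>0$. Crossing and merging, with their multiplicities, are the two terms of
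\[
P_uP_v=P_vP_u+[\det(u,v)]P_{u+v}.
\]
The process stops exactly when the word is ordered. So the weighted number of forests with given ends is the corresponding coefficient of the initial word. After reflection in the vertical axis, the same argument applies on the left.
\end{proof}

\section{Constant terms}\label{constant}

Put $e_j(X)=\sum_{l\in\Z}P_{(j,l)}X^l$.

\begin{proposition}\label{boundary}
If $\pi$ has strings of lengths $j_1,\dots,j_m$ and centers $X_1,\dots,X_m$, then
\[
\Coeff_{P_R}\big[e_{j_1}(X_1)\cdots e_{j_m}(X_m)\big]=\eta^{h-m}(\Lambda_R)_\pi,
\]
where the right side is expanded in $|X_1|\gg\dots\gg|X_m|$.
\end{proposition}

\begin{proof}
Let $u_a=(j_a,l_a)$, and let $\epsilon_1,\dots,\epsilon_m$ be commuting variables of square zero. The element $G=\prod_a(1+\epsilon_aP_{u_a})$ lies in the unipotent group of $(\epsilon_1,\dots,\epsilon_m)\otimes\n$. It therefore factors, in order of decreasing slope $\mu$, into elements $G_\mu=\exp(\sum x_uP_u)$, where $u$ runs over the vectors of slope $\mu$. Hence $\Coeff_{P_R}G=\prod_{u\in R}x_u/R!$.

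Let $\phi$ be a polynomial in the $x_u$, homogeneous of height $j$. Say that a symmetric function $A$ of $j$ variables \emph{represents} $\phi$ if
\[
\sum_{l_1,\dots,l_m}X_1^{l_1}\cdots X_m^{l_m}\Coeff_{\epsilon_1\cdots\epsilon_m}\phi=\eta^{j-m}A_\pi
\]
whenever $j_1+\dots+j_m=j$. We must show that $\Lambda_R$ represents $\prod x_u/R!$. If $A,A'$ represent $\phi,\phi'$, then $A*A'$ represents $\phi\phi'$. Indeed, a term of $A*A'$ that splits a string lacks a pole and contributes nothing to $(A*A')_\pi$, so both sides are sums over the distributions of the strings between the two factors.

Map $G$ to the quantum torus, and write the image of $G_\mu$ as $1+\sum c_uT^u$. Then $\sum x_uT^u=\eta\log(1+\sum c_uT^u)$ along each ray. It remains to prove that $C_u$ represents $c_u$ for $u=(j,l)$. Let $\mu=l/j$.

Let $G[v]$ be the component of $G$ of degree $v\neq0$. The inverse $K$ of the product of the factors of slope $>\mu$ is $1$ plus terms of slope $>\mu$, and $KG$ has no components of slope $>\mu$. These conditions determine $K$ recursively. The component of $KG$ of degree $u$ is $c_uT^u$. Solving the recursion gives Reineke's formula
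\[
c_uT^u=\sum_{r\ge1}(-1)^{r-1}\sum G[v_1]\cdots G[v_r],
\]
where $v_1+\dots+v_r=u$ and all proper partial sums have slope $>\mu$.

Take the coefficient of $\epsilon_1\cdots\epsilon_m$ and collect the terms in which the letters appear in the order $u_{\sigma(1)},\dots,u_{\sigma(m)}$. Let $(h_a,k_a)$ be the partial sums in this order. A cut between two factors $G[v_i]$ is forced at a descent of $\sigma$ and optional at an ascent. It is allowed only if $k_a>\mu h_a$, and it has sign $-1$. So position $a<m$ contributes $\mathbf 1_{k_a\le\mu h_a}$ at an ascent and $-\mathbf 1_{k_a>\mu h_a}$ at a descent. With $Y_a=q^{h_{a-1}+h_a-j}X_{\sigma(a)}$ we have
\[
\prod_aX_a^{l_a}\cdot T^{u_{\sigma(1)}}\cdots T^{u_{\sigma(m)}}=Y_m^l\prod_{a<m}(Y_a/Y_{a+1})^{k_a}\cdot T^u.
\]
At both ascents and descents, the sum over $k_a$ is the expansion in our region of $(Y_a/Y_{a+1})^{\lfloor\mu h_a\rfloor}/(1-Y_{a+1}/Y_a)$. The generating series of $c_u$ is therefore
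\[
\eta^{-m}\sum_\sigma\frac{\prod_aY_a^{\lfloor\mu h_a\rfloor-\lfloor\mu h_{a-1}\rfloor}}{\prod_{a<m}(1-Y_{a+1}/Y_a)}.
\]
This equals $\eta^{j-m}(C_u)_\pi$. For a term of \eqref{C} contributes to $(C_u)_\pi$ only if it lists the strings one after another, in some order $\sigma$, and then $q^{2b-1-j}z_b=Y_a$ for all positions $b$ in the $a$-th string.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{fock} and~\ref{ct}]
The second sum in $\Omega$ is $\sum_j\CT_X[e_j(X)\otimes e_j(X)]$. By \eqref{lie},
\begin{equation}\label{comm}
[e_j(X),P_{(0,k)}]=[jk]X^{-k}e_j(X),\qquad[P_{(0,-k)},e_j(X)]=[jk]X^ke_j(X).
\end{equation}
Expand \eqref{word}, and consider the terms with $m$ factors $e_{j_a}(X_a)\otimes e_{j_a}(X_a)$. Move every $P_{(0,k)}$ to the far left, where we record it as $t_k$. Move every $P_{(0,-k)}$ to the far right, where we record it as $s_k$. By \eqref{comm} and \eqref{power}, a factor $\sum_kP_{(0,k)}\otimes P_{(0,-k)}$ preceded by $a$ of the $m$ factors becomes $\lambda_a$. The two outer factors of \eqref{word} become $\Phi$. Propositions~\ref{pbw} and~\ref{boundary} now give Theorem~\ref{ct}.

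The second sum in $H$ is $\sum_j\CT_X[V_j(X)\,e_j(X)\otimes e_j(X)]$, where
\[
V_j(X)=\exp\Big(\sum_{k>0}\frac{[jk]}{[k]}a_{-k}X^k\Big)\exp\Big(\sum_{k>0}\frac{[jk]}{[k]}a_kX^{-k}\Big).
\]
The operators $V_j,b_{-k},b_k$ satisfy the same relations \eqref{comm} as $e_j,P_{(0,k)},P_{(0,-k)}$, and the $b$'s commute. Put $|s\rangle=\exp(\sum s_ka_{-k}/[k])v_\emptyset$, and let $\langle t|$ be the adjoint of $|t\rangle$. Then
\[
b_k|s\rangle=s_k|s\rangle,\qquad\langle t|b_{-k}=t_k\langle t|,\qquad\langle t|V_{j_1}\cdots V_{j_m}|s\rangle=1.
\]
So the computation above also evaluates
\[
\Big\langle t\Big|\prod_kb_k^{\alpha^t_k}\,\Coeff_{P_L\otimes P_R}[H^n]\,\prod_kb_{-k}^{\alpha^b_k}\Big|s\Big\rangle,
\]
with the same result $Z_n$. Comparing coefficients in $t$ and $s$ gives Theorem~\ref{fock}.
\end{proof}

\section{Residue integrals}\label{residues}

From now on $y>0$, $y\ne1$, and $t_k,s_k$ are complex numbers, zero for $k>D$, with $t_Ds_D\ne0$. Write $g_+(z)=\sum[k]t_kz^k$, $g_-(z)=\sum[k]s_kz^{-k}$ and $g=g_+-g_-$. From \eqref{f} we get
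\begin{equation}\label{partial}
\eta^2f(x)=\frac1{1-yx}+\frac1{1-x/y}-\frac2{1-x},\qquad f(1/x)=-f(x).
\end{equation}
For a set $K$ of indices it follows that
\[
E_K:=\sum_{i\in K}E_i=\sum_{i\in K}g(z_i)+\sum_{i\in K,\,i'\notin K}f(z_i/z_{i'}),\qquad\lambda_K=\lambda-E_K.
\]

\subsection{The bilinear form}
Put $M(z)=\max_i\max(|z_i|^D,|z_i|^{-D})$. The \emph{distance} from $z$ to the wall $z_i=y^az_{i'}$, $i<i'$, is $|1-y^az_{i'}/z_i|$. We regard a set $\Gamma$ of walls as a graph on $\{1,\dots,h\}$.

\begin{lemma}\label{growth}
Let $\varepsilon>0$ be small. Suppose $z$ has distance $\le2\varepsilon$ from the walls in $\Gamma$ and distance $\ge\varepsilon$ from all others. If $M(z)$ is large, then $|E_K(z)|\ge cM(z)$ for some component $K$ of $\Gamma$, with a constant $c>0$. The same holds with $\kappa f$ in place of $f$, locally uniformly in $(t,s,\kappa)$.
\end{lemma}

\begin{proof}
Suppose $M(z)=|z_i|^D$; the other case is symmetric. Let $K$ be the component of $i$. For $i'\in K$, the ratio $z_{i'}/z_i$ is close to one of finitely many positive numbers. Hence $|\sum_{i'\in K}z_{i'}^D|\ge M(z)$. Moreover $E_K=[D]t_D\sum_{i'\in K}z_{i'}^D+o(M)$.
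\end{proof}

Call a smooth map $\tau=(\tau_S)_{S\in\pi}:\T_\pi\to\C^{|\pi|}$ \emph{admissible} if $\tau_S=\tau_{S'}$ near every wall joining two strings $S\neq S'$. Since $f(1/x)=-f(x)$, the function $\tau\cdot E=\sum_S\tau_SE_S$ is then smooth on $\T_\pi$. For the system without links, $\T_\pi=\T$. An admissible map on $\T$ restricts to one on every $\T_\pi$.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,\varepsilon]$ and to $0$ beyond $2\varepsilon$. Let $\chi_\Gamma$ be the product of $\chi(\text{distance})$ over the walls in $\Gamma$ and of $1-\chi(\text{distance})$ over the other walls. The $\chi_\Gamma$ form a partition of unity on $\T$. Let $K(\Gamma,i)$ be the component of $i$, and put
\[
v_i=\sum_\Gamma\chi_\Gamma\overline{E_{K(\Gamma,i)}},\qquad W=v\cdot E=\sum_\Gamma\chi_\Gamma\sum_{K\text{ component of }\Gamma}|E_K|^2.
\]
By Lemma~\ref{growth}, $W$ is comparable to $M^2$ outside a compact set. Fix a smooth nondecreasing function $\rho$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $r$ put
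\[
\tau^r=\rho(W/r^2)\,v/W.
\]
This map is admissible, and $1-\tau^r\cdot E$ has compact support. On the shell $r^2\le W\le2r^2$, the function $M$ is comparable to $r$, and $\tau^r$ and its first derivatives in logarithmic coordinates are $O(1/r)$.

Fix an integer $N>h$, and let $m=|\pi|$. Let $\psi$ be holomorphic on $\T_\pi$ away from the walls joining different strings, and let $G$ be holomorphic on $\T_\pi$. For admissible $\tau$ such that $G-\tau\cdot E$ has compact support, consider the integral of Bochner--Martinelli type
\begin{equation}\label{integral}
\frac{N!}{(N-m)!}\int_{\T_\pi}\psi\,(G-\tau\cdot E)^{N-m}\,\Upsilon,\qquad\Upsilon=\prod_{S\in\pi}\frac{d\tau_S\wedge d\log X_S}{2\pi\sqrt{-1}}.
\end{equation}
It converges, because $\Upsilon$ vanishes near those walls. It does not depend on $\tau$. To see this, note that the integrand is the pullback of a holomorphic form of top degree in $(\tau,X)$, which is closed. Along the linear homotopy between two choices of $\tau$, the pullback has compact support away from the walls, and Stokes' theorem applies.

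Let $\cI_\pi(\psi)$ be the integral \eqref{integral} for $G=1$. Using $G\tau^r$, we see that for general $G$ it equals $\cI_\pi(G^N\psi)$.

\begin{definition}
For rational functions $A,A'$ whose only poles are simple poles along walls, put
\[
B(A,A')=\frac1{h!}\sum_\pi\eta^{2(h-|\pi|)}\,\cI_\pi(A_\pi A'_\pi).
\]
\end{definition}

The form $B$ is symmetric, and $B(\phi A,A')=B(A,\phi A')$ for Laurent polynomials $\phi$.

\subsection{Comparison with the curve count}

\begin{proposition}\label{compare}
If $D>D_0+\|\alpha^t\|+\|\alpha^b\|$ and $0\le n\le N$, then $Z_n=B(\lambda^n\Phi\Lambda_L,\Lambda_R)$.
\end{proposition}

\begin{proof}
Fix $\pi$ and put $\psi=\Phi\,(\Lambda_L)_\pi(\Lambda_R)_\pi$. Each sequence $(j_1,\dots,j_m)$ arises from $h!$ systems with numbered strings. By Theorem~\ref{ct} it suffices to show
\begin{equation}\label{goal}
\cI_\pi(\lambda^n\psi)=\sum_{\text{numberings of the strings}}\CT[\psi\,\Theta_n].
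\end{equation}

(1) \emph{Growth of $\psi$.} Let $\mu=l/j$. Up to a constant, the numerator in \eqref{C} has absolute value $\prod_a|z_a|^\mu\prod_{a<j}|z_{a+1}/z_a|^{\mu a-\lfloor\mu a\rfloor}$. For $0\le c<1$, the function $|x|^c/|1-yx|$ is bounded away from $x=1/y$. Now $\Lambda_R$ is a linear combination of products of terms as in \eqref{C}, each of slope $l/j$ and with at most $j$ variables for some $(j,l)\in R$. Such a product contributes to $(\Lambda_R)_\pi$ only if each string lies within one factor. The same holds for $L$. So, at distance $\ge\varepsilon$ from the walls joining different strings,
\begin{equation}\label{bound}
|\psi|=O\Big(M^{a_0/D}\prod_S\max(|X_S|,|X_S|^{-1})^{D_0}\Big),\qquad a_0=\|\alpha^t\|+\|\alpha^b\|.
\end{equation}

(2) \emph{A radial admissible map.} Put $x_S=\log|X_S|$. Choose $c$ such that $|x_S-x_{S'}|<c$ within distance $\varepsilon$ of any wall joining $S$ and $S'$. As above, cutoff functions of the $|x_S-x_{S'}|$, equal to $1$ up to $c$ and to $0$ beyond $2c$, give a partition of unity $\chi'_\Gamma$ indexed by graphs on the set of strings. Put
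\[
\tilde x_S=\sum_\Gamma\chi'_\Gamma\cdot(\text{mean of the }x_{S'}\text{ over the component of }S),\qquad\tau^0_S=\rho(\tilde x_S).
\]
Then $\tilde x-x$ and its derivatives are bounded, and $\tilde x_S=\tilde x_{S'}$ whenever $|x_S-x_{S'}|\le c$. Thus $\tau^0$ is admissible. It equals $1$ in the coordinate $S$ for $x_S\gg0$, and $0$ for $x_S\ll0$.

Let $G=\lambda+\xi$ with $\xi\in\C$, and $G^0=G-\tau^0\cdot E$. Apart from bounded terms involving $f$ and constants, $G^0$ is
\[
\sum_S\sum_{i\in S}\big((1-\tau^0_S)g_+(z_i)+\tau^0_Sg_-(z_i)\big).
\]
So $G^0$ and its first logarithmic derivatives are bounded.

(3) \emph{Passage to the limit.} Put $\tau=\tau^0+G^0\tau^r$. Then $G-\tau\cdot E=G^0(1-\tau^r\cdot E)$ has compact support, so \eqref{integral} equals $\cI_\pi(G^N\psi)$. We have $\tau=\tau^0$ where $W\le r^2$. The integrand vanishes where $W\ge2r^2$, and also within distance $\varepsilon$ of the walls joining different strings.

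On the shell we have $d\tau_S=O(1)$, and $d\tau_S=O(1/r)$ if $x_S$ lies outside a fixed interval. The latter happens for some number $k\ge1$ of strings. By \eqref{bound} the integrand is
\[
O\big(r^{(a_0+kD_0)/D-k}\big)=O\big(r^{(a_0+D_0)/D-1}\big).
\]
The exponent is negative, and the shell has Haar volume $O((\log r)^m)$. Letting $r\to\infty$, we find that $\cI_\pi(G^N\psi)$ is the integral \eqref{integral} with $\tau=\tau^0$. For this choice $\Upsilon$ itself has compact support.

(4) \emph{Evaluation.} Split the integral into the chambers $x_1>\dots>x_m$, one for each numbering. On the support of $\Upsilon$ all gaps are at least $c$, so integrating over the arguments of the $X_a$ takes the constant term $\CT$. What remains is the integral over the chamber of the pullback by $\tau^0$ of the polynomial form
\[
\frac{N!}{(N-m)!}\CT\Big[\psi\Big(G-\sum_a\tau_aE_{S_a}\Big)^{N-m}\Big]d\tau_1\cdots d\tau_m.
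\]
The linear homotopy from $\tilde x$ to $x$ moves points a bounded distance and preserves the hyperplanes $x_a=x_{a+1}$. By Stokes' theorem we may replace $\tilde x$ with $x$. We obtain the integral of this form over the simplex $1\ge\tau_1\ge\dots\ge\tau_m\ge0$.

At the vertices of the simplex, $G-\sum\tau_aE_{S_a}$ takes the values $\lambda_0+\xi,\dots,\lambda_m+\xi$. By the Hermite--Genocchi formula, the integral is the constant term of $\psi$ times the divided difference of $u\mapsto(u+\xi)^N$ at $\lambda_0,\dots,\lambda_m$. The divided difference of $u^n$ is $\Theta_n$. Comparing coefficients of $\xi^{N-n}$ gives \eqref{goal}.
\end{proof}

\subsection{Relations and local contributions}

\begin{proposition}\label{relations}
Let $A=\phi\,\omega_\varpi$, where $\phi$ is a Laurent polynomial, and let $K$ be a string of $\varpi$. Then $B(AE_K,A')=0$ for all $A'\in\cC$.
\end{proposition}

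\begin{proof}
Call a link $e=(i\to i')$ \emph{crossing} if exactly one of $i,i'$ lies in $K$. Put $\sgn e=1$ if $i\in K$, and $\sgn e=-1$ otherwise. The function $A$ has no pole along walls joining $K$ to its complement. Let $\pi$ have no crossing link, and let $\pi+e$ arise by concatenating two strings along a crossing link. By \eqref{partial},
\[
(AE_K)_\pi=A_\pi E_K,\qquad(AE_K)_{\pi+e}=-(\sgn e)\,\eta^{-2}A_\pi|_{\T_{\pi+e}}.
\]
Systems with two or more crossing links contribute zero. In $B$ the weight of $\pi+e$ is $\eta^2$ times that of $\pi$. So it is enough to prove
\begin{equation}\label{stokes}
\cI_\pi(\psi E_K)=\sum_{e\text{ crossing}}(\sgn e)\,\cI_{\pi+e}(A_\pi A'_{\pi+e}),\qquad\psi=A_\pi A'_\pi.
\end{equation}

Let $\partial=\sum_{S\subset K}\partial/\partial\tau_S$. The integrand on the left of \eqref{stokes} is $-d\beta$, where
\[
\beta=\frac{N!}{(N-m+1)!}\,\psi\,(1-\tau\cdot E)^{N-m+1}\,\iota_\partial\Upsilon.
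\]
The pullback of $\beta$ vanishes near a wall joining two strings that are both inside or both outside $K$, because $\partial$ is tangent to $\tau_S=\tau_{S'}$. It also vanishes near the intersection of two distinct walls in $\T_\pi$. Such walls join different pairs of strings, so there $\tau$ takes values in a subspace of dimension $m-2$.

Consider then a wall joining $S\subset K$ to $S'\not\subset K$, away from the other walls. Since $A'\in\cC$, the function $\psi$ is regular there unless the wall is some $\T_{\pi+e}$. In that case the pole is simple, and the residue of $\psi\,d\log X_S$ in the variable $X_S$ is $(\sgn e)A_\pi A'_{\pi+e}$. Near the wall $\tau_S=\tau_{S'}$, so
\[
\iota_\partial\Upsilon=\frac{d\log X_S}{2\pi\sqrt{-1}}\wedge\prod_{S''\ne S}\frac{d\tau_{S''}\wedge d\log X_{S''}}{2\pi\sqrt{-1}}.
\]
The last product restricts to the form $\Upsilon$ of $\pi+e$. Stokes' theorem on the complement of shrinking tubes around the walls gives \eqref{stokes}.
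\end{proof}

\begin{proposition}\label{local}
Suppose there are finitely many Bethe roots, all with $J\ne0$. Let $\phi$ be a symmetric Laurent polynomial that equals $1$ at one root $w$ and vanishes at the other roots and on all walls. Then $B(\phi^k,1)\to1/J(w)$ as $k\to\infty$.
\end{proposition}

\begin{proof}
Only the system without links contributes. Near each solution of \eqref{bethe} the $E_i$ are coordinates. Take small disjoint balls $|E|^2\le3c$ around the solutions. Let $\rho_*$ be $\rho(|E|^2/c)$ on these balls and $1$ elsewhere. Let $\chi_*$ be smooth, with compact support away from the walls, and equal to $1$ on the balls and on $\operatorname{supp}(1-\tau^r\cdot E)\cap\{|\phi|\ge\frac12\}$. We compute with
\[
\tau=(1-\chi_*)\tau^r+\chi_*\rho_*\overline E/|E|^2.
\]
Outside the balls, the integrand is supported in a compact subset of $\{|\phi|\le\frac12\}$, so this part tends to $0$.

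On a ball put $u=|E|^2$. There $\Upsilon$ is $J^{-1}(\rho_*/u)^{h-1}\,d\rho_*/du$ times the Lebesgue measure in $E$, normalized so that $\{|E|^2\le u\}$ has volume $u^h/h!$. By the mean value property, the ball contributes the value of $\phi^k/J$ at its center times
\[
\frac{N!}{(N-h)!\,(h-1)!}\int_0^1(1-\rho)^{N-h}\rho^{h-1}d\rho=1.
\]
The root $w$ accounts for $h!$ balls, which cancels the factor $1/h!$ in $B$.
\end{proof}

\section{Bethe roots}\label{roots}

We replace $f$ by $\kappa f$ in \eqref{bethe}, and let $\mathcal P$ be the space of all $(t,s,\kappa)$ with $t_Ds_D\ne0$. Let $\cJ$ be the span of the functions $\Sym(\phi\,\omega_\pi E_S)$, where $\phi$ is a Laurent polynomial and $S$ is a string of $\pi$. Its elements vanish at every Bethe root. Both $\cJ$ and $\cS$ are modules over the symmetric Laurent polynomials, and $\cS$ is finitely generated.

\begin{lemma}\label{closed}
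We have $\cJ\subset\cS$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_j$ and $u'_1,\dots,u'_{j'}$ be the variables of two strings of $\pi$. It suffices to show that $\Sym\big(\phi\,\omega_\pi\sum_{a,b}f(u_a/u'_b)\big)\in\cS$. Put $\gamma(u,v)=\frac{u+v}{2(u-v)}$. Then
\[
\eta^2f(u/u')=2\gamma(u,u')-\gamma(yu,u')-\gamma(u,yu').
\]
From $\gamma(u,u')+\gamma(v,v')=\frac{uv-u'v'}{(u-u')(v-v')}$ one obtains
\begin{equation}\label{exchange}
\frac{\gamma(u,u')+\gamma(v,v')-\gamma(u,v')-\gamma(v,u')}{(1-v/u)(1-v'/u')}=\frac{\gamma(u,u')+\gamma(v,v')}{(1-v'/u)(1-v/u')}.
\end{equation}

For $0\le a\le j$ and $0\le b\le j'$, let $\pi_{ab}$ arise from $\pi$ by exchanging the tails of the two strings after positions $a$ and $b$. Apply \eqref{exchange} to $(u,v,u',v')=(u_a,yu_{a+1},u'_b,yu'_{b+1})$. A missing $u$ or $u'$ is sent to $\infty$, and a missing $v$ or $v'$ to $0$, one after another. Each $\gamma$ with a missing argument then becomes $\pm\frac12$. Multiplying by the factors of the remaining links and summing over $a,b$ gives
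\[
\eta^2\omega_\pi\sum_{a,b\ge1}f(u_a/u'_b)\equiv\sum_{a,b\ge1}\gamma(u_a,u'_b)\big(\omega_{\pi_{ab}}+\omega_{\pi_{a-1,b-1}}\big)\pmod{\cC}.
\]
The transposition $\sigma$ of $u_a$ and $u'_b$ interchanges $\pi_{ab}$ and $\pi_{a-1,b-1}$. After we multiply by $\phi$ and symmetrize, the term $(a,b)$ therefore becomes $\Sym\big((\phi-\sigma\phi)\gamma(u_a,u'_b)\,\omega_{\pi_{ab}}\big)$. This lies in $\cS$, because $(\phi-\sigma\phi)\gamma(u_a,u'_b)$ is a Laurent polynomial.
\end{proof}

By \eqref{power}, the sum of $g$ over a string of length $j$ with center $X$ is
\[
g_j(X)=\sum_{k=1}^D[jk]\big(t_kX^k-s_kX^{-k}\big).
\]

\begin{proposition}\label{upper}
We have $\dim\cS/\cJ\le p_{2D}(h)$ on a Zariski open subset of $\mathcal P$ containing $\{\kappa=0\}$.
\end{proposition}

\begin{proof}
First let $\kappa=0$, and filter $\cS$ by the number of links. Modulo terms with fewer links, $\Sym(\phi\,\omega_\pi)$ depends only on $\phi|_{\T_\pi}$. Modulo $\cJ$ as well, it depends only on the class of $\phi$ in $\bigotimes_S\C[X_S^{\pm1}]/(g_{|S|})$. Each factor has dimension $2D$. Permuting strings of equal length does not change $\Sym(\phi\,\omega_\pi)$. So the systems with $m_j$ strings of length $j$ contribute at most $\prod_j\binom{2D+m_j-1}{m_j}$ to the dimension. These numbers add up to $p_{2D}(h)$.

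It remains to show that the dimension is upper semicontinuous. The spaces $\cS/\cJ$ are the fibres over $\mathcal P$ of a coherent sheaf $Q$ on the affine variety $(\T/\mathfrak S_h)\times\mathcal P$. Let the parameters range over a compact set, and let $M(z)$ be large. Apply Lemma~\ref{growth} to the set $\Gamma$ of walls at distance $<\varepsilon$ from $z$. It gives a set $K$ with $E_K(z)\ne0$ such that no wall through $z$ joins $K$ to its complement.

Let $\Pi$ be the product of the equations of all walls joining $K$ to its complement. Then $\Pi E_K$ is a Laurent polynomial that does not vanish at $z$. Multiplication by $\Pi$ removes all links between $K$ and its complement, after which $K$ is a union of strings. Hence $\Sym(\Pi E_K\,\cC)\subset\cJ$. Choose a Laurent polynomial $\phi$ equal to $1$ at $z$ and to $0$ on the rest of its orbit. Then $\Sym(\phi\,\Pi E_K)$ annihilates $Q$ and does not vanish at $z$.

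The support of $Q$ is therefore proper over $\mathcal P$. Being affine, it is finite over $\mathcal P$. So $Q$ is a finitely generated $\mathcal O(\mathcal P)$-module, and its fibre dimension is upper semicontinuous.
\end{proof}

\begin{proposition}\label{lower}
Let $D\ge2$. For general $(t,s)$ and small $\kappa\ne0$, there are at least $p_{2D}(h)$ Bethe roots with $J\ne0$.
\end{proposition}

\begin{proof}
Fix $X$, and regard $g_j(X)$ and $g_{j'}(q^aX)$ as linear forms in $(t,s)$. If they are proportional, then $q^{ak}[j'k]/[jk]$ has the same value for $k=-1,1,2$. This forces $a=0$ and $j=j'$. The forms $g_j(X)$ and $Xg_j'(X)$ are never proportional. By a dimension count, for general $(t,s)$ and all $j,j'\le h$, $|a|\le2h$:
\begin{quote}
$(*)$ $g_j$ has $2D$ simple zeros, and $g_j(X)$ and $g_{j'}(q^aX)$ have no common zero unless $j=j'$ and $a=0$.
\end{quote}

A \emph{label} is a pair $(j,\zeta)$ with $g_j(\zeta)=0$. There are $p_{2D}(h)$ multisets of labels with $\sum j=h$. Given one, take a system $\pi$ with a string of length $j$ for each of its members. Put $\kappa=\epsilon^2$, and introduce unknowns $x_S$ for the strings and $\xi_e$ for the links as follows. The first variable of a string $S$ with label $(j,\zeta)$ is $q^{j-1}\zeta\exp(\epsilon x_S)$. For a link $e=(i\to i')$ we set $1-yz_{i'}/z_i=\epsilon^2\xi_e$.

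The equations \eqref{bethe} are equivalent to the vanishing of $E_K$ for all initial segments $K$ of strings. By $(*)$, no wall joins strings with different labels at $\epsilon=0$. Let $S$ have label $(j,\zeta)$, and let $K$ be the segment of $S$ preceding the link $e$. By \eqref{partial},
\begin{align*}
E_K&=g_{|K|}(q^{j-|K|}\zeta)-\frac{\eta^{-2}}{\xi_e}+O(\epsilon),\\
\epsilon^{-1}E_S&=\zeta g_j'(\zeta)\,x_S+2\eta^{-2}\sum_{S'}\frac1{x_S-x_{S'}}+O(\epsilon).
\end{align*}
Here $S'$ runs over the other strings with the same label, and the coefficient $2$ arises as $2j-2(j-1)$. Both expressions are holomorphic near $\epsilon=0$, provided that the $\xi_e$ are nonzero and the $x_S$ with equal labels are distinct.

At $\epsilon=0$ the first equation has a simple solution $\xi_e\neq0$, by $(*)$. After rescaling, the second equations become $x_S=\sum_{S'}1/(x_S-x_{S'})$. These are Stieltjes' equations for the zeros of a Hermite polynomial \cite[\S6.7]{Sz}. At that solution their Jacobian matrix is the identity plus a graph Laplacian with positive weights, so it is invertible.

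The implicit function theorem gives a solution for small $\epsilon\ne0$. It lies on no wall and has $J\ne0$. By $(*)$, different multisets of labels give different limits as $\epsilon\to0$, hence different roots.
\end{proof}

\begin{remark}\label{Done}
The hypothesis $D\ge2$ is used only for $(*)$. For $D=1$ and $h=2$, both $g_1$ and $g_2$ have the zeros $\zeta=\pm\sqrt{s_1/t_1}$. The five limits $\{\zeta,\zeta\}$, $\{\zeta,-\zeta\}$, $\{q\zeta,\zeta/q\}$ are distinct, the point $(\zeta,-\zeta)$ lies on no wall, and $g_1(q\zeta)\ne0$. So the proof applies in this case too.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{spectral}]
Consider the points of $\mathcal P$ with $\kappa\ne0$ at which $\dim\cS/\cJ\le p_{2D}(h)$ and at least $p_{2D}(h)$ Bethe roots have $J\ne0$. They form a constructible set. By Propositions~\ref{upper} and~\ref{lower}, and because roots with $J\neq0$ persist, it contains a nonempty classically open set. It is also invariant under scaling of $(t,s,\kappa)$. Hence it contains a dense Zariski open subset of $\{\kappa=1\}$. Take $(t,s)$ in this subset.

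Symmetric Laurent polynomials separate Bethe roots, so $\cS/\cJ$ surjects onto the functions on any finite set of roots. Therefore there are exactly $p_{2D}(h)$ roots, which proves (1). It also follows that evaluation identifies $\cS/\cJ$ with the space of functions on the roots.

For (2), choose $N>\max(n,h)$. By Proposition~\ref{relations} and symmetry, $B$ descends to $\cS/\cJ$. Since $B(\phi A,A')=B(A,\phi A')$ for symmetric Laurent polynomials $\phi$, there are constants $c_w$ with
\[
B(A,A')=\sum_wc_wA(w)A'(w)\qquad\text{for all }A,A'\in\cS.
\]
For $\phi$ as in Proposition~\ref{local} we have $c_w=B(\phi^k,1)$ for all $k\ge1$. Hence $c_w=1/J(w)$. Proposition~\ref{compare} now gives (2).
\end{proof}

\end{document}
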